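\documentclass{amsart}
\usepackage{amsmath,amssymb,bbm}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cal}{\mathcal}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\I}{\mathbbm{1}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Transience of excited random walks]{Transience of excited random walks with positive and negative cookies in dimensions two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study excited random walks on $\IZ^d$ whose cookies may push in arbitrary directions. On $\IZ$, with boundedly many i.i.d.\ cookies per site, such a walk is known to be recurrent exactly when the expected total drift per site, $\delta$, lies in $[-1,1]$. We prove that for $d\ge2$ this interval shrinks to a point: the walk is transient whenever $\delta\ne0$. The environment need only be stationary and ergodic, and the cookies are subject to no sign or smallness condition. In this generality the result is sharp in every dimension. In place of branching processes the proof uses cycle popping and random spanning forests. For bounded i.i.d.\ stacks and every $\delta$ we also show that the maximal local time is at most of the same order as for simple random walk. From this we deduce positive speed and a functional central limit theorem for two classes of environments with cookies of both signs.

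\medskip

\noindent{\sc R\'esum\'e.} Nous montrons qu'en dimension $d\ge2$ une marche al\'eatoire excit\'ee en milieu stationnaire et ergodique est transiente d\`es que sa d\'erive totale moyenne par site est non nulle, quels que soient les signes des cookies. Pour des piles i.i.d.\ de hauteur born\'ee, nous majorons aussi le temps local maximal et obtenons, dans deux cas, un principe d'invariance.
\end{abstract}
\maketitle

\section{Introduction and main results}

Excited random walks (ERWs) go back to Benjamini and Wilson \cite{BW03}. Their walk on $\IZ^d$ is biased in a fixed direction when it leaves a site for the first time and is unbiased otherwise, and they proved that it is transient if and only if $d\ge2$. Zerner \cite{Ze05}, \cite{Ze06} replaced the single bias by a random stack of ``cookies'' at each site, all of which have non-negative drift in a common direction.

For $d=1$ the sign condition was removed by Kosygina and Zerner \cite{KZ08} and by Kosygina and Mountford \cite{KM11}. Like the earlier work \cite{BS08a}, \cite{BS08b}, these papers encode the walk by a branching process, which has no analog for $d\ge2$. The lack of any criterion for recurrence or transience in higher dimensions, once cookies of both signs are allowed, is pointed out in \cite{KZ08}; see also the survey \cite[Section 1.3]{KZ13}. The purpose of this paper is to give such a criterion. We first define the model.

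Let $\cal E=\{\pm e_1,\dots,\pm e_d\}$. A \textit{cookie} is a probability vector on $\cal E$, and the uniform vector is called a \textit{placebo}. An environment $\omega$ assigns to each $x\in\IZ^d$ a stack $\omega_x=(\omega_x(i))_{i\in\IN}$ of cookies $\omega_x(i)=(\omega_x(i,e))_{e\in\cal E}$. The drift stored in the first $k$ cookies at $x$ is
\[D_x(k)=\sum_{i=1}^k\sum_{e\in\cal E}\omega_x(i,e)\,e\in\IR^d.\]
The environment is sampled from a law $\IP$ with the following properties.
\begin{itemize}
\item[(A1)] Ergodicity: $(\omega_x)_{x\in\IZ^d}$ is stationary and ergodic under the shifts of $\IZ^d$.
\item[(A2)] Eventual ellipticity: there is a constant $\kappa>0$ such that, $\IP$-a.s., $\min_e\omega_0(i,e)\ge\kappa$ for all but finitely many $i$.
\item[(A3)] Finite total drift: $D_0(k)$ converges $\IP$-a.s.\ to a limit $D_0(\infty)$, and $\IE\sup_k|D_0(k)|<\infty$.
\end{itemize}
The \textit{expected total drift per site} is the vector
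\[\delta=\IE\,D_0(\infty).\]
Write $\Omega_M$ for the set of environments in which $\omega_x(i)$ is a placebo for all $x$ and all $i>M$. Every law on $\Omega_M$ satisfies (A2) and (A3).

Given $\omega$, let $\xi_x(i)$, $x\in\IZ^d$, $i\in\IN$, be independent $\cal E$-valued random variables, called \textit{arrows}, where $\xi_x(i)$ has law $\omega_x(i)$. Their joint law is denoted by $P_\omega$, and $P(\cdot)=\IE P_\omega(\cdot)$ is the averaged measure. The ERW $X$ follows the $i$-th arrow at a site on its $i$-th visit there:
\[X_0=0,\qquad X_{n+1}=X_n+\xi_{X_n}\big(\#\{r\le n\mid X_r=X_n\}\big).\]
We call $X$ \textit{recurrent} if $P$-a.s.\ it visits every site infinitely often, and \textit{transient} if $P$-a.s.\ $|X_n|\to\infty$. The two results closest to ours are the following.

\begin{theorem}[\cite{KZ08}, \cite{KM11}]\label{one}
Let $d=1$ and let $\IP$ be an i.i.d.\ law on $\Omega_M$ with $\IE\prod_{i\le M}\omega_0(i,e)>0$ for $e=\pm1$. Then $X$ is recurrent if $|\delta|\le1$ and transient otherwise. Its speed $v$ is non-zero if and only if $|\delta|>2$. Suitably scaled, $X_n-vn$ has under $P$ a stable limit of index $|\delta|/2$ if $2<|\delta|<4$, and a Gaussian limit if $|\delta|\ge4$.
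\end{theorem}

\begin{theorem}[\cite{Ze06}]\label{zerner}
Let $d\ge2$ and $\ell\in\IR^d$. Suppose that the stacks are i.i.d., that all $\omega_x(i,e)$ are bounded below by a positive constant, and that every cookie has non-negative drift in direction $\ell$. If the expected total drift in direction $\ell$ is positive, then $X_n\cdot\ell\to\infty$ $P$-a.s.
\end{theorem}

Positive speed and central limit theorems for $d\ge2$ were obtained under sign conditions in \cite{BR07} and \cite{MPRV12}. Particular models with competing drifts are treated in \cite{KZ08} and \cite{Ho12}. For walks all of whose cookies have zero drift see, for instance, \cite{BKS11} and \cite{Qi26}.

Our main result makes no assumption on the directions or the strengths of the cookies.

\begin{theorem}\label{main}
Let $d\ge2$.
\begin{itemize}
\item[(i)] If (A1)--(A3) hold and $\delta\ne0$, then $X$ is transient.
\item[(ii)] There is a law satisfying (A1)--(A3), with $\delta=0$ and finitely many non-placebo cookies at each site, under which $X$ is recurrent.
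\end{itemize}
\end{theorem}

Thus for every $d\ge2$ the set of values of $\delta$ compatible with recurrence is exactly $\{0\}$. To our knowledge part (i) is new even when all sites carry the same finite stack. In contrast with Theorems~\ref{one} and \ref{zerner}, it cannot be proved by showing that the walk follows $\delta$. For example, if every stack consists of three cookies that force the steps $-e_1,e_1,e_1$, then $\delta=e_1$ and $X_n=-ne_1$.

The second result holds for all $\delta$, including $\delta=0$. Let
\[L_n(x)=\#\{0\le r<n\mid X_r=x\},\qquad R_n=\#\{x\mid L_n(x)>0\},\]
and set $g_n=\log n$ if $d=2$ and $g_n=1$ if $d\ge3$.

\begin{theorem}\label{local}
Let $d\ge2$ and let $\IP$ be an i.i.d.\ law on $\Omega_M$. There are $C,c>0$, depending only on $d$ and $M$, such that for all $n\ge3$ and $t\ge0$
\begin{equation}\label{tail}
P\Big(\max_xL_n(x)>t\Big)\le Cn^de^{-ct/g_n}.
\end{equation}
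Moreover, $P$-a.s.\ for all large $n$,
\[\max_xL_n(x)\le Cg_n\log n\quad\text{and}\quad R_n\ge\frac{n}{Cg_n\log n}.\]
\end{theorem}

For simple random walk the maximal local time has order $g_n\log n$ \cite{ET60}, so this order cannot be improved. The bound on the range leads to limit laws for cookies of both signs.

\begin{theorem}\label{clt}
Let $d\ge2$, let $\ell$ be a unit vector, and let $\IP$ be an i.i.d.\ law on $\Omega_M$ under which all $\omega_0(i,e)$ are a.s.\ positive. Assume one of the following:
\begin{itemize}
\item[(i)] $\IE\big[\min_{1\le k\le M}D_0(k)\cdot\ell\big]>0$;
\item[(ii)] $d=2$, $|\omega_0(i,e)-1/4|\le\epsilon$ a.s.\ for all $i$ and $e$, and $\delta\cdot\ell\ge\gamma\epsilon$, where $\gamma>0$ is arbitrary and $0<\epsilon\le\epsilon_0(\gamma,M)$.
\end{itemize}
Then $X_n/n\to v$ $P$-a.s.\ for a deterministic $v$ with $v\cdot\ell>0$. Under $P$ the processes $(X_{[nt]}-[nt]v)/\sqrt n$, $t\ge0$, converge in the Skorokhod topology to a non-degenerate $d$-dimensional Brownian motion.
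\end{theorem}

Condition (ii) covers every planar i.i.d.\ law on $\Omega_M$ with $\delta\cdot\ell>0$, once each cookie is mixed with a large enough proportion of placebo. We do not decide whether an i.i.d.\ law on $\Omega_M$ with $\delta=0$ can be recurrent when $d\ge3$. Theorem~\ref{local} shows that such a walk makes at most $O(\log n)$ returns in $n$ steps.

The idea behind Theorem~\ref{main}(i) is the following. Zerner's method compares the drift consumed by the walk with its displacement. With cookies of both signs, the partly eaten stacks spoil this comparison. We therefore leave the walk aside and, as in Wilson's algorithm \cite{Wi96}, erase cycles of arrows in a large box until the arrows on top form a spanning forest. If the walk is recurrent, this uses up almost all the drift in the box. Cycles have no displacement, so the mean arrow of the forest must be close to $\delta$. On the other hand, the forest is then drawn mostly from cookies with negligible drift, and for $d\ge2$ this forces its mean arrow to be close to $0$.

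Section~\ref{red} reduces Theorem~\ref{main}(i) to these two statements. Section~\ref{top} describes the law of the forest, and Section~\ref{tools} contains the main lemma on random forests. The two statements are proved in Section~\ref{two}. Sections~\ref{ploc}, \ref{pclt} and \ref{pex} give the proofs of Theorems~\ref{local}, \ref{clt} and \ref{main}(ii). Two auxiliary estimates are left to the Appendix.

\section{Reduction to circulations}\label{red}

Assume (A1) and (A2). By the Borel--Cantelli lemma, a.s.\ every direction occurs infinitely often among the arrows at every site. We work on this event throughout.

For $u:\IZ^d\to\IN\cup\{0\}$, select the first $u(x)$ arrows at each site $x$ and count those which point to $y$:
\[\cal Au(y)=\sum_{e\in\cal E}\#\{i\le u(y-e)\mid\xi_{y-e}(i)=e\}.\]
The map $\cal A$ is monotone, and $\sum_y\cal Au(y)=\sum_xu(x)$. Counting the arrivals and departures of the walk gives
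\begin{equation}\label{bal}
L_n+\I_{X_n}=\cal AL_n+\I_0,
\end{equation}
where $\I_z$ is the indicator of the site $z$. We call $u$ a \textit{circulation} if it has finite support and $\cal Au=u$. Every circulation satisfies
\begin{equation}\label{nb}
\#\{i\le u(x)\mid\xi_x(i)=e\}\le u(x+e),\qquad x\in\IZ^d,\ e\in\cal E.
\end{equation}

Let $\Lambda\subset\IZ^d$ be finite. A family $t=(t_x)_{x\in\Lambda}\in\cal E^\Lambda$ is a \textit{forest on $\Lambda$} if iterating $x\mapsto x+t_x$ leads from every site of $\Lambda$ out of $\Lambda$, that is, if $t$ contains no cycle. The next lemma is a form of Wilson's cycle popping \cite{Wi96}; see also \cite{DF91}.

\begin{lemma}\label{pop}
Let $\Lambda$ be finite.
\begin{itemize}
\item[(i)] There is a largest circulation $U_\Lambda$ supported in $\Lambda$.
\item[(ii)] A circulation $u$ supported in $\Lambda$ equals $U_\Lambda$ if and only if $(\xi_x(u(x)+1))_{x\in\Lambda}$ is a forest.
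\item[(iii)] If $0\le k\le U_\Lambda(x)$, then some circulation $u$ supported in $\Lambda$ has $u(x)=k$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{nb}), a bound on $u(x+e_1)$ gives a bound on $u(x)$. Hence only finitely many circulations are supported in $\Lambda$. If $w$ is the pointwise maximum of two of them, then $\cal Aw\ge w$ by monotonicity. Both sides have the same sum, so $w$ is a circulation. This proves (i).

If the arrows $\xi_x(u(x)+1)$ contain a cycle with vertex set $\Gamma\subset\Lambda$, then $u+\I_\Gamma$ is a circulation, so $u\ne U_\Lambda$. Conversely, suppose that $u\ne U_\Lambda$. Since $\cal AU_\Lambda-\cal Au=U_\Lambda-u$, every arrow $\xi_x(i)$ with $u(x)<i\le U_\Lambda(x)$ points into the set $\{U_\Lambda>u\}$. The arrows $\xi_x(u(x)+1)$ thus map this finite non-empty set into itself, and so contain a cycle. This proves (ii). It also shows that $U_\Lambda$ is reached from $0$ by adding one cycle at a time, which gives (iii).
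\end{proof}

Clearly $U_\Lambda$ increases with $\Lambda$. Let $U(x)=\sup_\Lambda U_\Lambda(x)$. The following dichotomy is close to results for rotor walks and stack walks in \cite{AH12} and \cite{Ch20}.

\begin{lemma}\label{dich}
The number of returns of $X$ to $0$ equals $U(0)$. Either $U\equiv\infty$ $P$-a.s.\ and $X$ is recurrent, or $X$ is transient.
\end{lemma}

\begin{proof}
If the $k$-th return occurs at time $n$, then by (\ref{bal}) $L_n$ is a circulation with $L_n(0)=k$. Conversely, let $u$ be a circulation and let $n$ be the last time at which $L_n\le u$. Then $L_n(X_n)=u(X_n)$. If $X_n\ne0$, then (\ref{bal}) would give $L_n(X_n)+1=\cal AL_n(X_n)\le u(X_n)$. So $X_n=0$, and the walk has returned $u(0)$ times.

By (\ref{nb}), $U(x)=\infty$ implies $U(x+e)=\infty$. Hence $\{U(0)=\infty\}$ coincides with the shift invariant event $\{U\equiv\infty\}$. The field of arrows is ergodic under $P$, being a factor of the product of $\omega$ and an independent i.i.d.\ field. So this event has probability $0$ or $1$. Finally, if the walk visits one site infinitely often, then it visits its neighbors, and thus all sites, infinitely often.
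\end{proof}

Define the \textit{top forest} on $\Lambda$ by
\[T_\Lambda(x)=\xi_x(U_\Lambda(x)+1),\qquad x\in\Lambda.\]
Let $\Lambda_n=\{1,\dots,n\}^d$ and consider the mean arrow
\[J_n=n^{-d}\,E\sum_{x\in\Lambda_n}T_{\Lambda_n}(x).\]

\begin{theorem}\label{Jdelta}
Let $d\ge1$ and assume (A1)--(A3). If $X$ is recurrent, then $J_n\to\delta$.
\end{theorem}

\begin{theorem}\label{Jzero}
Let $d\ge2$ and assume (A1)--(A3). If $X$ is recurrent, then $J_n\to0$.
\end{theorem}

Together these show that for $d\ge2$ and $\delta\ne0$ the walk is not recurrent. By Lemma~\ref{dich} it is then transient, which is Theorem~\ref{main}(i).

\begin{remark}
{\em Since $|J_n|\le1$, Theorem~\ref{Jdelta} alone shows that recurrence forces $|\delta|\le1$. From this point of view, the threshold $1$ in Theorem~\ref{one} is the length of an arrow.}
\end{remark}

\section{The top forest and its properties}\label{top}

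Given cookies $p=(p_x)_{x\in\Lambda}$, let $\nu_p$ be the law of independent arrows $t_x$ with laws $p_x$, conditioned to form a forest on $\Lambda$. We use this notation only when the conditioning event has positive probability, and we write $\nu_p[\,\cdot\,]$ for the expectation.

\begin{lemma}\label{cond}
If $P_\omega(U_\Lambda=u)>0$, then under $P_\omega(\,\cdot\mid U_\Lambda=u)$ the top forest has law $\nu_p$ with $p_x=\omega_x(u(x)+1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{pop}(ii), $U_\Lambda=u$ if and only if $\cal Au=u$ and $(\xi_x(u(x)+1))_{x\in\Lambda}$ is a forest. The event $\{\cal Au=u\}$ depends only on the arrows $\xi_x(i)$ with $i\le u(x)$. These are independent of $(\xi_x(u(x)+1))_{x\in\Lambda}$.
\end{proof}

\begin{lemma}\label{wald}
For $\IP$-a.e.\ $\omega$ and every finite $\Lambda$,
\[E_\omega\sum_{x\in\Lambda}T_\Lambda(x)=E_\omega\sum_{x\in\Lambda}D_x(U_\Lambda(x)+1).\]
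\end{lemma}

\begin{proof}
By Lemma~\ref{pop}(iii), $U_\Lambda(x)\ge i-1$ if and only if some circulation supported in $\Lambda$ takes the value $i-1$ at $x$. The latter event does not involve $\xi_x(i)$ and is therefore independent of it. Summing over $i$ we get, for $x\in\Lambda$ and $e\in\cal E$,
\begin{equation}\label{w}
E_\omega\#\{i\le U_\Lambda(x)+1\mid\xi_x(i)=e\}=E_\omega\sum_{i=1}^{U_\Lambda(x)+1}\omega_x(i,e).
\end{equation}
For $e=e_1$ the left-hand side is at most $1+E_\omega U_\Lambda(x+e_1)$, by (\ref{nb}). By (A2), the right-hand side is finite only if $E_\omega U_\Lambda(x)$ is. As $U_\Lambda$ vanishes off $\Lambda$, induction along lines parallel to $e_1$ shows that $E_\omega U_\Lambda(x)<\infty$ for all $x$.

We may now multiply (\ref{w}) by $e$ and sum over $e$ and $x$. The lemma follows because
\[\sum_x\sum_{i\le U_\Lambda(x)}\xi_x(i)=\sum_y\big(\cal AU_\Lambda(y)-U_\Lambda(y)\big)\,y=0.\qedhere\]
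\end{proof}

The next lemma is the only place where recurrence is used.

\begin{lemma}\label{bulk}
Let $f(\omega_0,k)\ge0$ be measurable and non-increasing in $k$. Suppose that $\IE f(\omega_0,0)<\infty$ and that $f(\omega_0,k)\to0$ a.s.\ as $k\to\infty$. If $X$ is recurrent, then
\[\lim_{n\to\infty}n^{-d}\sum_{x\in\Lambda_n}Ef(\omega_x,U_{\Lambda_n}(x))=0.\]
\end{lemma}

\begin{proof}
Let $B_r=\{-r,\dots,r\}^d$. If $x+B_r\subset\Lambda_n$, then $U_{\Lambda_n}(x)\ge U_{x+B_r}(x)$, and by stationarity the term of $x$ is at most $Ef(\omega_0,U_{B_r}(0))$. The remaining $o(n^d)$ terms are at most $\IE f(\omega_0,0)$. So the upper limit is at most $Ef(\omega_0,U_{B_r}(0))$. By Lemma~\ref{dich}, $U_{B_r}(0)\to\infty$ a.s.\ as $r\to\infty$, and dominated convergence applies.
\end{proof}

\section{Main tools}\label{tools}

In this section $d\ge2$ and $\kappa\in(0,1/(2d)]$ are fixed. Call a cookie $q$ \textit{$\beta$-regular} if
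\[\min_eq(e)\ge\kappa\quad\text{and}\quad\Big|\sum_eq(e)e\Big|\le\beta.\]
In particular, a $0$-regular cookie satisfies $q(e)=q(-e)$. Our goal is Lemma~\ref{key}: a random forest has a small mean arrow in any large cube of regular cookies, whatever the cookies outside the cube may be. We start with the case in which all cookies are $0$-regular.

\begin{lemma}\label{mgf}
There is $C_1=C_1(d,\kappa)$ such that for every finite $\Lambda$, all $0$-regular cookies $(p_x)_{x\in\Lambda}$, all $e\in\cal E$ and all $\lambda\in(0,1]$,
\[\log\nu_p\Big[\exp\Big(\lambda\sum_{x\in\Lambda}t_x\cdot e\Big)\Big]\le C_1\lambda^{1+\kappa}|\Lambda|.\]
\end{lemma}

\begin{proof}
The matrix-tree theorem for directed graphs (see, e.g., \cite{Ch82}) states that, for weights $w_x\ge0$ supported in $\cal E$,
\[\sum_{t\text{ forest on }\Lambda}\ \prod_{x\in\Lambda}w_x(t_x)=\det\Big(\I_{\{x=y\}}\sum_{e'\in\cal E}w_x(e')-w_x(y-x)\Big)_{x,y\in\Lambda}.\]
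Let $\Pi=(p_x(y-x))_{x,y\in\Lambda}$. Apply the formula with $w_x=p_x$, and then with $w_x(e')=p_x(e')\exp(\lambda e'\cdot e)$. In the second case, conjugation by the diagonal matrix with entries $\exp(\lambda x\cdot e)$ removes the exponential factors from the off-diagonal entries. The expectation in the lemma therefore equals
\[\frac{\det(I-\Pi+\mathrm{diag}(a_x))}{\det(I-\Pi)},\qquad a_x=2p_x(e)(\cosh\lambda-1)\in[0,\lambda^2].\]
The numerator is a polynomial in the $a_x$ whose coefficients are principal minors of $I-\Pi$. These are non-negative, again by the matrix-tree theorem. Hence the logarithm of the ratio is at most
\[\log\frac{\det((1+\lambda^2)I-\Pi)}{\det(I-\Pi)}=\int_0^{\lambda^2}\sum_{x\in\Lambda}\sum_{k\ge0}\frac{\Pi^k(x,x)}{(1+\theta)^{k+1}}\,d\theta.\]
Extend $p$ by placebos off $\Lambda$. Lemma~\ref{ret} then gives $\sum_{k<n}\Pi^k(x,x)\le C_2n^{(1-\kappa)/2}$. Let $N\ge0$ be an integer-valued random variable which exceeds $k$ with probability $(1+\theta)^{-k-1}$, $k\ge 0$. Then $EN=1/\theta$, and by Jensen's inequality
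\[\sum_{k\ge0}\frac{\Pi^k(x,x)}{(1+\theta)^{k+1}}=E\sum_{k<N}\Pi^k(x,x)\le C_2\,\theta^{-(1-\kappa)/2}.\]
Integration over $\theta$ proves the lemma with $C_1=2C_2$.
\end{proof}

\begin{lemma}[Main lemma]\label{key}
For every $\eta>0$ there are $s\in\IN$ and $\beta>0$, depending only on $d$, $\kappa$ and $\eta$, with the following property. Let $\Lambda$ be finite, let $Q\subset\Lambda$ be a translate of $\{1,\dots,s\}^d$, and let $(p_x)_{x\in\Lambda}$ be cookies for which $\nu_p$ is defined. If $p_x$ is $\beta$-regular for all $x\in Q$, then
\[\nu_p\Big[\Big|\sum_{x\in Q}t_x\Big|\Big]\le\eta s^d.\]
\end{lemma}

\begin{proof}
Let $s\ge3$. Let $S$ be the set of sites of $Q$ which have a neighbor outside $Q$, and let $Q^\circ=Q\setminus S$. Then $|S|\le2ds^{d-1}$. Since $d\ge2$, the set $S$ is connected.

Fix values of the arrows in $\Lambda\setminus Q$ which have positive $\nu_p$-probability. Given these, the arrows in $Q$ have the product law $\mu=\bigotimes_{x\in Q}p_x$ conditioned on the event $H$ that the whole family is a forest on $\Lambda$. Let $F$ be the event that $(t_x)_{x\in Q^\circ}$ is a forest on $Q^\circ$. Clearly $H\subset F$.

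\textit{Step 1.} We show that
\begin{equation}\label{wall}
\mu(H)\ge\kappa^{|S|}\mu(F).
\end{equation}
Take any configuration in $H$ and follow its arrows from a site of $Q$ until they leave $\Lambda$. Let $z$ be the last site of $Q$ on this path and let $e$ be the arrow at $z$. Then $z\in S$, and the fixed arrows lead from $z+e$ out of $\Lambda$ without meeting $Q$.

Now prescribe the arrows on $S$: put $e$ at $z$, and direct all other sites of $S$ towards $z$ along a spanning tree of $S$. This prescription has $\mu$-probability at least $\kappa^{|S|}$ and is independent of $F$. If it holds together with $F$, then the arrows lead from every site of $Q$ to $S$, then to $z$, and then out of $\Lambda$. The fixed arrows contain no cycle, so from any other site they lead either out of $\Lambda$ or into $Q$. Thus $H$ occurs, and (\ref{wall}) follows.

\textit{Step 2.} The cookies $\bar p_x(e)=(p_x(e)+p_x(-e))/2$, $x\in Q^\circ$, are $0$-regular, and $|p_x(e)/\bar p_x(e)-1|\le\beta/(2\kappa)$. Given $s$, choose $\beta$ so small that the ratio of the two product measures on $\cal E^{Q^\circ}$ lies between $1/2$ and $2$. For every function $h\ge0$ of the arrows in $Q^\circ$, Step~1 then gives
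\[\mu[h\mid H]\le\kappa^{-|S|}\mu[h\mid F]\le4\kappa^{-|S|}\nu_{\bar p}[h].\]
Let $Y=\max_{e\in\cal E}\sum_{x\in Q^\circ}t_x\cdot e$ and $\lambda\in(0,1]$. By Jensen's inequality and Lemma~\ref{mgf},
\[\lambda\,\mu[Y\mid H]\le\log\mu[\exp(\lambda Y)\mid H]\le\log(8d)+|S|\log(1/\kappa)+C_1\lambda^{1+\kappa}s^d.\]
Since $|\sum_{x\in Q}t_x|\le|S|+\sqrt d\,Y$, we obtain
\[s^{-d}\mu\Big[\Big|\sum_{x\in Q}t_x\Big|\ \Big|\ H\Big]\le C(d,\kappa)\Big(\lambda^\kappa+\frac1{\lambda s}\Big).\]
Choose first $\lambda$ and then $s$ so that the right-hand side is at most $\eta$, and average over the arrows in $\Lambda\setminus Q$.
\end{proof}

\section{Proofs of Theorems~\ref{Jdelta} and \ref{Jzero}}\label{two}

\begin{proof}[Proof of Theorem~\ref{Jdelta}]
Let $f(\omega_0,k)=\sup_{j>k}|D_0(j)-D_0(\infty)|$. By Lemma~\ref{wald},
\begin{equation}\label{est1}
|J_n-\delta|\le n^{-d}\sum_{x\in\Lambda_n}Ef(\omega_x,U_{\Lambda_n}(x)).
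\end{equation}
By (A3), Lemma~\ref{bulk} applies to $f$, so the right-hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Jzero}]
Fix $\eta>0$ and take $s$ and $\beta$ from Lemma~\ref{key}, with $\kappa$ as in (A2). Let $f(\omega_0,k)$ be the indicator that $\omega_0(i)$ fails to be $\beta$-regular for some $i>k$. By (A3) the drift of $\omega_0(i)$ tends to $0$ as $i\to\infty$. Together with (A2), this shows that $f(\omega_0,k)\to0$ a.s.

Split $\Lambda_n$ into $[n/s]^d$ cubes of side $s$ and at most $dsn^{d-1}$ remaining sites. Call a cube $Q$ good if $f(\omega_x,U_{\Lambda_n}(x))=0$ for all $x\in Q$. This property is determined by $\omega$ and $U_{\Lambda_n}$. By Lemmas~\ref{cond} and \ref{key},
\[E_\omega\Big[\Big|\sum_{x\in Q}T_{\Lambda_n}(x)\Big|\ \Big|\ U_{\Lambda_n}\Big]\le\eta s^d\quad\text{if $Q$ is good.}\]
For any other cube the sum has norm at most $s^d$. Therefore
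\begin{equation}\label{est2}
|J_n|\le\eta+\frac{ds}{n}+s^dn^{-d}\sum_{x\in\Lambda_n}Ef(\omega_x,U_{\Lambda_n}(x)).
\end{equation}
Lemma~\ref{bulk} gives $\limsup_n|J_n|\le\eta$, and $\eta$ was arbitrary.
\end{proof}

\begin{remark}
{\em For bounded stacks the argument gives a uniform estimate. Let $d\ge2$, let $\IP$ satisfy (A1) on $\Omega_M$, and let $q=P(U(0)<M)$ be the probability that $X$ returns to $0$ fewer than $M$ times. Without assuming recurrence, the proof of Lemma~\ref{bulk} shows that $\limsup_nn^{-d}\sum_{x\in\Lambda_n}P(U_{\Lambda_n}(x)<M)\le q$. Then (\ref{est1}) and (\ref{est2}), with $\kappa=1/(2d)$, give $|\delta|\le\eta+(M+s^d)q$. If $\delta\ne0$, the choice $\eta=|\delta|/2$ bounds $q$ below by a positive number which depends only on $d$, $M$ and $|\delta|$.}
\end{remark}

\section{Proof of Theorem~\ref{local}}\label{ploc}

We bound the local times by a function $u$ with $u\ge\cal Au+\I_0$. This comparison is the least action principle for sandpiles and related models (see \cite{FLP10}), and the martingale in Step~2 is of the kind used for internal DLA in \cite{JLS12}. We build $u$ so that $u\ge M$ everywhere. All non-placebo cookies are then used, and their contribution is a sum of independent terms.

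Let $\Lambda=\{-n,\dots,n\}^d$. Let $\Pi$ be the transition operator of simple random walk, and let $G(z,y)$ be the Green function of this walk killed on leaving $\Lambda$, extended by $0$ off $\Lambda\times\Lambda$. It is standard (see \cite[Chapter 4]{LL10}) that $G(z,y)\le G(y,y)\le Cg_n$. Summation by parts gives
\begin{equation}\label{energy}
\sum_{x\in\IZ^d}\sum_{e\in\cal E}(G(z,x+e)-G(z,x))^2=4d\,G(z,z)\le Cg_n.
\end{equation}
Fix an integer $N\ge4\max\{M,G(0,0)\}$.

\textit{Step 1.} Start with $u=M$ on $\Lambda$ and $u=N$ off $\Lambda$. As long as some $x\in\Lambda$ has $u(x)<\min\{2N,\cal Au(x)+\I_0(x)\}$, add $1$ to $u$ at the lexicographically first such site. The procedure terminates, and $\cal Au$ never decreases during it. Hence the final function $u$ satisfies, for $x\in\Lambda$,
\begin{align}
u(x)\ge\cal Au(x)+\I_0(x)&\quad\text{if }u(x)<2N,\label{super}\\
u(x)\le\cal Au(x)+\I_0(x)&\quad\text{if }u(x)>M.\label{sub}
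\end{align}

\textit{Step 2.} Let $W(z)=\sum_yG(z,y)(\cal Au-\Pi u)(y)$. We claim that
\begin{equation}\label{W}
P\Big(\max_{z\in\Lambda}|W(z)|>N/4\Big)\le Cn^de^{-cN/g_n}.
\end{equation}
Fix $z$. Put $f_x(e)=G(z,x+e)-G(z,x)$ and $\gamma_x=\max_e|f_x(e)|$, and let $\bar f_x$ be the average of $f_x$ over $\cal E$. By (\ref{energy}), $\sum_x\gamma_x^2\le Cg_n$. By the symmetry of $\Pi$,
\[W(z)=\sum_x\sum_{i\le u(x)}\big(f_x(\xi_x(i))-\bar f_x\big),\]
and only finitely many $x$ contribute.

The terms with $i\le M$ add up to $\sum_xY_x$, where the $Y_x$ are independent under $P$ and $|Y_x|\le2M\gamma_x$. With $m_e=E\#\{i\le M\mid\xi_0(i)=e\}$ we have
\[\sum_xEY_x=\sum_e\Big(m_e-\frac M{2d}\Big)\sum_xf_x(e)=0,\]
because $\sum_xf_x(e)=0$. By Hoeffding's inequality, $|\sum_xY_x|>N/8$ has probability at most $2e^{-cN^2/g_n}$. The arrows with $i>M$ are uniform and independent of everything else, and the procedure of Step~1 reveals at most $2N$ of them per site. By Lemma~\ref{conc}, their contribution exceeds $N/8$ in absolute value with probability at most $2e^{-cN/g_n}$. A union bound over $z$ proves (\ref{W}).

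\textit{Step 3.} Suppose that $|W|\le N/4$ on $\Lambda$. The function $V=u-N-W-G(\cdot,0)$ vanishes off $\Lambda$, and on $\Lambda$
\[V-\Pi V=u-\cal Au-\I_0.\]
Where $V>0$ we have $u>3N/4>M$, and so $V\le\Pi V$ by (\ref{sub}). A positive maximum of $V$ would thus propagate to the complement of $\Lambda$. Hence $V\le0$ and $u\le3N/2$. In particular, the inequality in (\ref{super}) holds on all of $\Lambda$.

It follows by induction that $L_k\le u$ for all $k\le n$. Indeed, if $k<n$, $L_k\le u$ and $x=X_k$, then $x\in\Lambda$ and, by (\ref{bal}),
\[L_{k+1}(x)=\cal AL_k(x)+\I_0(x)\le\cal Au(x)+\I_0(x)\le u(x).\]
So $P(\max_xL_n(x)>2N)$ is bounded by the right-hand side of (\ref{W}). This proves (\ref{tail}) when $t$ exceeds a constant multiple of $g_n$. For smaller $t$ it holds after enlarging $C$. The almost sure bounds follow from the Borel--Cantelli lemma and the inequality $n\le R_n\max_xL_n(x)$. \qed

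\section{Proof of Theorem~\ref{clt}}\label{pclt}

The passage from a bound on the range to a limit law follows the scheme of \cite{BR07} and \cite{MPRV12}, and uses the regeneration times of \cite{SZ99}. Constants in this section may depend on $\IP$ and $\ell$.

\begin{lemma}\label{disp}
Under either condition of Theorem~\ref{clt}, $P(X_n\cdot\ell\le n^{2/3})\le C\exp(-n^{1/5})$.
\end{lemma}

\begin{proof}
Let $x_1,x_2,\dots$ be the distinct sites visited by $X$, and let $\rho_1<\rho_2<\dots$ be the times of the first visits. The path up to time $\rho_j$ depends only on the arrows at $x_1,\dots,x_{j-1}$. Hence the stacks $\omega_{x_j}$ are i.i.d.\ copies of $\omega_0$ under $P$. We shall find random variables $Z_j$ and a constant $a>0$ such that
\begin{equation}\label{Z}
\sum_xD_x(L_n(x))\cdot\ell\ge\sum_{j\le R_n}Z_j-C\quad\text{and}\quad P\Big(\sum_{j\le k}Z_j<ak\Big)\le Ce^{-ck}.
\end{equation}
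Under (i) we take $Z_j=\min_{1\le k\le M}D_{x_j}(k)\cdot\ell$. These variables are i.i.d.\ and bounded, with positive mean.

Under (ii) every cookie has drift of norm at most $3\epsilon$. Let $\eta=\gamma/(12M)$. Choose $m$ so that planar simple random walk visits its starting point at least $M$ times before time $m$ with probability at least $1-\eta/2$, and set $\epsilon_0=\eta/(4m)$. Given $\omega$ and any past, the next $m$ steps of $X$ are within total variation distance $2m\epsilon\le\eta/2$ of those of simple random walk. Let $\chi_j$ be the indicator that $x_j$ is visited fewer than $M$ times during $[\rho_j,\rho_j+m)$. Then $\chi_j$ has conditional mean at most $\eta$ given the path up to time $\rho_j$, and it is determined by time $\rho_{j+m}$. Azuma's inequality, applied to each residue class of $j$ modulo $m$, gives
\[P\Big(\sum_{j\le k}\chi_j>2\eta k\Big)\le Ce^{-ck}.\]
If $j\le R_n-m$ and $\chi_j=0$, then $L_n(x_j)\ge M$. Hence (\ref{Z}) holds with $Z_j=D_{x_j}(M)\cdot\ell-3M\epsilon\chi_j$ and $a=\gamma\epsilon/4$.

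By (\ref{tail}), $P(R_n<n^{3/4})\le Cn^d\exp(-cn^{1/4}/\log n)$. The process $X_n-\sum_xD_x(L_n(x))$ is a $P_\omega$-martingale with bounded increments, so its $\ell$-component is below $-an^{3/4}/2$ with probability at most $\exp(-cn^{1/2})$. These two estimates and (\ref{Z}), summed over $k\ge n^{3/4}$, prove the lemma.
\end{proof}

In particular, $X_n\cdot\ell\to\infty$ a.s. Let $\sigma=\inf\{n\mid X_n\cdot\ell<0\}$.

\begin{lemma}\label{escape}
$P(\sigma=\infty)>0$.
\end{lemma}

\begin{proof}
We modify finitely many arrows, in the spirit of \cite{Ze06}. Fix a typical $\omega$ and let $H=\{y\mid y\cdot\ell\ge0\}$. For some $n$ and $z$, the event $\{X_n=z,\ X_j\in H\text{ for all }j\ge n\}$ has positive probability. Let $\pi$ be a self-avoiding path from $0$ to $z$ in $H$, and let $F$ be a finite set containing $\pi$ and $\{-n,\dots,n\}^d$. The walk visits $F$ finitely often. So there are finite words $w_x$, $x\in F$, such that with positive probability the above event occurs and, for each $x\in F$, the word $w_x$ lists the arrows used at $x$ from time $n$ on.

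Thus, with positive probability, the arrows outside $F$ have the following property: a walk which starts at $z$ and reads the words $w_x$ in $F$ never runs out of arrows and never leaves $H$. Independently, and with positive probability, the arrows at each $x\in F$ begin with the step of $\pi$ from $x$, if there is one, followed by $w_x$. When both events occur, $\sigma=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clt}]
Call $n\ge1$ a record time if $X_n\cdot\ell>X_j\cdot\ell$ for all $j<n$. Call it a regeneration time if in addition $X_j\cdot\ell\ge X_n\cdot\ell$ for all $j\ge n$. Let $S_1$ be the first record time, let $\sigma_k=\inf\{j\mid(X_{S_k+j}-X_{S_k})\cdot\ell<0\}$, and let $S_{k+1}$ be the first record time after $S_k+\sigma_k$. At time $S_k$ no arrow in the half-space ahead has been used. So, on $\{S_k<\infty\}$, the path $(X_{S_k+j}-X_{S_k})_{j\le\sigma_k}$ is independent of the past and distributed as $(X_j)_{j\le\sigma}$.

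By Lemma~\ref{escape}, $K=\min\{k\mid\sigma_k=\infty\}$ is geometric, and $\tau_1=S_K$ is the first regeneration time. Decomposing according to the path up to $S_K$ shows that $(X_{\tau_1+j}-X_{\tau_1})_{j\ge0}$ is independent of that path and has law $\hat P=P(\,\cdot\mid\sigma=\infty)$. By iteration, the pieces of the path between consecutive regeneration times are i.i.d.\ and distributed as $(X_j)_{j\le\tau_1}$ under $\hat P$.

Given $K$, the variables $\sigma_k$, $k<K$, are i.i.d.\ with the law of $\sigma$ conditioned to be finite. By Lemma~\ref{disp} this law has all moments. Hence so does $X_{\tau_1}\cdot\ell$, which lies between $0$ and $1+\sum_{k<K}(\sigma_k+1)$. Since
\[P(\tau_1>n)\le P(X_n\cdot\ell\le n^{2/3})+P(X_{\tau_1}\cdot\ell>n^{2/3}),\]
$\tau_1$ has all moments under $P$ and under $\hat P$. The strong law and Donsker's theorem for the i.i.d.\ pieces now give the asserted limits, with $v=\hat EX_{\tau_1}/\hat E\tau_1$, so that $v\cdot\ell>0$. The limiting covariance matrix is the $\hat P$-covariance matrix of $X_{\tau_1}-v\tau_1$ divided by $\hat E\tau_1$.

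Suppose that $w$ lies in the kernel of this matrix. Then $\hat P$-a.s.\ $w\cdot(X_\tau-v\tau)=0$ at every regeneration time $\tau$. Let $e\in\cal E$ maximize $e\cdot\ell$. For each $e'\in\cal E$, with positive $\hat P$-probability the first four steps are $e,e',e,e$ and $4$ is a regeneration time. So $w\cdot(3e+e'-4v)=0$ for all $e'\in\cal E$, which forces $w=0$.
\end{proof}

\section{Proof of Theorem~\ref{main}(ii)}\label{pex}

We use sparse walls of cookies pointing inwards. This is a stationary relative of Kozma's walk excited to the center \cite{Ko}.

\textit{Step 1: the environment.} Choose primes $s_k\ge5$ with $s_{k+1}\ge s_k^{10}$, and let $m_k=[s_k^{1/2}]$. For each $k$, tile $\IZ^d$ by the translates of $\{1,\dots,s_k\}^d$ by $s_k\IZ^d$, and shift the tiling by a vector which is uniform modulo $s_k$, independently for different $k$. The tiles are the \textit{cells} of level $k$. The \textit{core} of a cell is the corresponding translate of $\{2,\dots,s_k-1\}^d$. Its \textit{wall} consists of the sites outside the core which are adjacent to it. Each wall site has exactly one neighbor in the core.

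A cell is \textit{active} if it meets no wall of a higher level. The walls of active cells are disjoint. At each wall site of an active cell of level $k$, let the first $m_k$ cookies force a step into the core. All other cookies are placebos.

The primes are distinct, so $\IZ^d$ acts transitively on the shifts of any finite number of levels. This gives (A1). Condition (A2) is clear, and (A3) holds because $\IE\sup_j|D_0(j)|\le\sum_k2dm_k/s_k<\infty$. The probability that $0$ is not in the core of an active cell of level $k$ is at most $2d/s_k+C\sum_{j>k}s_k/s_j$, which tends to $0$.

Fix $\omega$ for which $0$ lies in the core $Q$ of an active cell of level $k$. Write $s=s_k$, $m=m_k$ and $m'=m_{k-1}\le Cm^{1/10}$. We show that $X$ visits $0$ at least $m/2$ times with $P_\omega$-probability tending to $1$ as $k\to\infty$, uniformly in such $\omega$. This proves recurrence, and then $\delta=0$ by part (i).

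\textit{Step 2: the balance equation.} Every active cell of lower level that meets $Q$ is contained in $Q$. Stop the walk when it has used $m$ placebo arrows at some site of $Q$, allowing one more step if it is then in the wall of $Q$. Up to this time each wall site of $Q$ is entered at most $m$ times, so every step out of $Q$ is reversed at once. Hence the stopping time is finite, and the final position $z_*$ is in $Q$. Let $u(x)$ be the number of placebo arrows used at $x\in Q$, so that $\max_Qu=m$.

Regard a step out of $Q$ together with its reversal as a step from a site to itself. Let $\Pi$ be the symmetric transition matrix on $Q$ of simple random walk with this convention. Let $\zeta(y)$ be the number of used placebo arrows which lead to $y$, minus $\Pi u(y)$. Finally, let $h=\sum2dm_j\I_{Q'}$, where the sum runs over the cores $Q'$ of the active cells in $Q$ of all levels $j<k$. Then $0\le h\le4dm'$. Moreover, $(I-\Pi)h(y)$ is the number of non-placebo arrows in $Q$ pointing to $y$, minus the number of those located at $y$.

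Let $B$ be the set of $y\in Q$ such that $u$ vanishes at $y$ or at a neighbor of $y$ in $Q$. If $y\notin B$, all non-placebo arrows at these sites have been used. Counting arrivals and departures therefore gives
\begin{equation}\label{neu}
(I-\Pi)(u-h)=\zeta+\I_0-\I_{z_*}\quad\text{on }Q\setminus B.
\end{equation}
The right-hand side has sum zero over $Q$. It thus equals $(I-\Pi)W$ on all of $Q$, where
\[W(z)=\sum_{y\in Q}g(z,y)(\zeta+\I_0-\I_{z_*})(y)\]
and $g$ is the Green function of $\Pi$ killed at $0$.

\textit{Step 3: conclusion.} We have $g(z,y)\le g(z,z)\le C\log s$, because $g(z,z)/(2d)$ is an effective resistance between two points of a cube of dimension $d\ge2$ and side less than $s$. The identity in (\ref{energy}) holds for $g$, with the sum restricted to edges of $Q$. Lemma~\ref{conc} shows that
\[P_\omega\Big(\max_Q|W|>m^{2/3}\Big)\le Cs^d\exp(-cm^{1/3}/\log s)\to0.\]
With probability tending to $1$, every direction also occurs at least $m'+2$ times among the first $[m^{2/3}]$ placebo arrows at every site of $Q$. In that case $u(x)>m^{2/3}$ implies that $u\ge1$ at all neighbors of $x$ in $Q$, so that $u\le m^{2/3}$ on $B$.

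Suppose that $|W|\le m^{2/3}$ on $Q$ and $u\le m^{2/3}$ on $B$. By (\ref{neu}), $u-h-W$ is $\Pi$-harmonic off $B$. If $B$ were non-empty, the maximum principle would give $u\le3m^{2/3}+4dm'$ on $Q$. For large $k$ this contradicts $\max_Qu=m$. So $B$ is empty and $u-h-W$ is constant. Consequently $u(0)\ge m-2m^{2/3}-4dm'\ge m/2$ for large $k$. \qed

\appendix
\section{Proofs of technical results}

The first lemma uses a power of the distance with exponent slightly below $1$ as a Lyapunov function. This idea is taken from \cite{MPRV12}.

\begin{lemma}\label{ret}
Let $d\ge2$, and let $Y$ be a nearest neighbor Markov chain on $\IZ^d$ whose step distributions $p_y$ are all $0$-regular. There is $C_2=C_2(d,\kappa)$ such that the expected number of visits of $Y$ to its starting point before time $n$ is at most $C_2n^{(1-\kappa)/2}$.
\end{lemma}

\begin{proof}
We may assume that $Y_0=0$. Let $b=1-\kappa$, let $\rho=\rho(y)=(K^2+|y|^2)^{1/2}$ with $K\ge2$, and let $f=\rho^b$. Taylor's formula gives, uniformly in $K$ and $y$,
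\[\sum_ep_y(e)f(y+e)-f(y)=b\rho^{b-2}\sum_{j=1}^dp_y(e_j)\Big(1-(2-b)\frac{y_j^2}{\rho^2}\Big)+O(\rho^{b-3}).\]
We have $\sum_jp_y(e_j)=1/2$ and, since $d\ge2$, $p_y(e_j)\le1/2-\kappa$. So the sum on the right is at least $1/2-(1+\kappa)(1/2-\kappa)\ge\kappa/2$. If $K=K(d,\kappa)$ is large, the left-hand side is therefore at least $b\kappa\rho^{b-2}/4$ for all $y$. As $E|Y_n|^2=n$, Jensen's inequality yields
\[\frac{b\kappa K^{b-2}}4\sum_{k<n}P(Y_k=0)\le Ef(Y_n)-f(0)\le(K^2+n)^{b/2}-K^b\le n^{b/2}.\qedhere\]
\end{proof}

\begin{lemma}\label{conc}
Let $\xi'_x(i)$, with $x$ in a finite set and $i\in\IN$, be independent uniform arrows, independent of a $\sigma$-field $\cal G$. Reveal them one at a time, in increasing order of $i$ at each site. The choice of the next site and the decision to stop may depend on $\cal G$ and on the arrows already revealed. Suppose that the number $u(x)$ of arrows revealed at $x$ never exceeds $N$. Let $f_x:\cal E\to[-\gamma_x,\gamma_x]$ be deterministic functions with averages $\bar f_x$. Then for $t>0$
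\[P\Big(\Big|\sum_x\sum_{i\le u(x)}\big(f_x(\xi'_x(i))-\bar f_x\big)\Big|\ge t\Big)\le2\exp\Big(-\frac{t^2}{2N\sum_x\gamma_x^2}\Big).\]
\end{lemma}

\begin{proof}
Let $Z_k$ be the sum after $k$ arrows have been revealed, and let $V_k$ be the sum of $\gamma_x^2$ over these arrows. By Hoeffding's lemma, $\exp(\lambda Z_k-\lambda^2V_k/2)$ is a supermartingale for every real $\lambda$. At the bounded stopping time, $V_k\le N\sum_x\gamma_x^2$. Optional stopping and Markov's inequality with $\lambda=\pm t/(N\sum_x\gamma_x^2)$ give the bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH12}{\sc O.\ Angel} and {\sc A.E.\ Holroyd} (2012). Recurrent rotor-router configurations. \textit{J.\ Comb.} {\bf 3}, 185--194.

\bibitem{BS08a}{\sc A.-L.\ Basdevant} and {\sc A.\ Singh} (2008). On the speed of a cookie random walk. \textit{Probab.\ Theory Related Fields} {\bf 141}, 625--645.

\bibitem{BS08b}{\sc A.-L.\ Basdevant} and {\sc A.\ Singh} (2008). Rate of growth of a transient cookie random walk. \textit{Electron.\ J.\ Probab.} {\bf 13}, 811--851.

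\bibitem{BKS11}{\sc I.\ Benjamini, G.\ Kozma} and {\sc B.\ Schapira} (2011). A balanced excited random walk. \textit{C.\ R.\ Math.\ Acad.\ Sci.\ Paris} {\bf 349}, 459--462.

\bibitem{BW03}{\sc I.\ Benjamini} and {\sc D.B.\ Wilson} (2003). Excited random walk. \textit{Electron.\ Comm.\ Probab.} {\bf 8}, 86--92.

\bibitem{BR07}{\sc J.\ B\'erard} and {\sc A.\ Ram\'irez} (2007). Central limit theorem for the excited random walk in dimension $d\ge2$. \textit{Electron.\ Comm.\ Probab.} {\bf 12}, 303--314.

\bibitem{Ch82}{\sc S.\ Chaiken} (1982). A combinatorial proof of the all minors matrix tree theorem. \textit{SIAM J.\ Algebraic Discrete Methods} {\bf 3}, 319--329.

\bibitem{Ch20}{\sc S.H.\ Chan} (2020). Recurrence of horizontal-vertical walks. arXiv:2012.10811.

\bibitem{DF91}{\sc P.\ Diaconis} and {\sc W.\ Fulton} (1991). A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \textit{Rend.\ Sem.\ Mat.\ Univ.\ Politec.\ Torino} {\bf 49}, 95--119.

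\bibitem{ET60}{\sc P.\ Erd\H{o}s} and {\sc S.J.\ Taylor} (1960). Some problems concerning the structure of random walk paths. \textit{Acta Math.\ Acad.\ Sci.\ Hungar.} {\bf 11}, 137--162.

\bibitem{FLP10}{\sc A.\ Fey, L.\ Levine} and {\sc Y.\ Peres} (2010). Growth rates and explosions in sandpiles. \textit{J.\ Stat.\ Phys.} {\bf 138}, 143--159.

\bibitem{Ho12}{\sc M.\ Holmes} (2012). Excited against the tide: a random walk with competing drifts. \textit{Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.} {\bf 48}, 745--773.

\bibitem{JLS12}{\sc D.\ Jerison, L.\ Levine} and {\sc S.\ Sheffield} (2012). Logarithmic fluctuations for internal DLA. \textit{J.\ Amer.\ Math.\ Soc.} {\bf 25}, 271--301.

\bibitem{KM11}{\sc E.\ Kosygina} and {\sc T.\ Mountford} (2011). Limit laws of transient excited random walks on integers. \textit{Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.} {\bf 47}, 575--600.

\bibitem{KZ08}{\sc E.\ Kosygina} and {\sc M.P.W.\ Zerner} (2008). Positively and negatively excited random walks on integers, with branching processes. \textit{Electron.\ J.\ Probab.} {\bf 13}, 1952--1979.

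\bibitem{KZ13}{\sc E.\ Kosygina} and {\sc M.P.W.\ Zerner} (2013). Excited random walks: results, methods, open problems. \textit{Bull.\ Inst.\ Math.\ Acad.\ Sin.\ (N.S.)} {\bf 8}, 105--157.

\bibitem{Ko}{\sc G.\ Kozma}. Excited to the center is recurrent. Unpublished note, available on the author's web page.

\bibitem{LL10}{\sc G.F.\ Lawler} and {\sc V.\ Limic} (2010). \textit{Random walk: a modern introduction.} Cambridge University Press.

\bibitem{MPRV12}{\sc M.\ Menshikov, S.\ Popov, A.F.\ Ram\'irez} and {\sc M.\ Vachkovskaia} (2012). On a general many-dimensional excited random walk. \textit{Ann.\ Probab.} {\bf 40}, 2106--2130.

\bibitem{Qi26}{\sc S.\ Qin} (2026). Recurrence and range of the balanced excited random walk $M(2,1,2)$. arXiv:2609.30045.

\bibitem{SZ99}{\sc A.-S.\ Sznitman} and {\sc M.P.W.\ Zerner} (1999). A law of large numbers for random walks in random environment. \textit{Ann.\ Probab.} {\bf 27}, 1851--1869.

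\bibitem{Wi96}{\sc D.B.\ Wilson} (1996). Generating random spanning trees more quickly than the cover time. \textit{Proc.\ 28th ACM Symposium on Theory of Computing}, 296--303.

\bibitem{Ze05}{\sc M.P.W.\ Zerner} (2005). Multi-excited random walks on integers. \textit{Probab.\ Theory Related Fields} {\bf 133}, 98--122.

\bibitem{Ze06}{\sc M.P.W.\ Zerner} (2006). Recurrence and transience of excited random walks on $\IZ^d$ and strips. \textit{Electron.\ Comm.\ Probab.} {\bf 11}, 118--128.

\end{thebibliography}
\end{document}
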